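\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}

\title[Groups isospectral to almost simple groups]{On finite groups isospectral to almost simple groups with linear or unitary socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite simple linear or unitary group of dimension at least $45$, and let $A$ be any almost simple group with socle $L$. We prove that a finite group whose set of element orders lies between those of $L$ and $A$ has a normal quasisimple subgroup covering $L$, and we give a sharp bound for the exponent of its centralizer. We determine exactly when only finitely many finite groups have the same element orders as $A$. If $A$ contains all diagonal automorphisms, we also list these groups.
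\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, the set $\omega(G)$ of its element orders is called the \emph{spectrum} of $G$. Let $h(G)$ be the number of isomorphism classes of finite groups \emph{isospectral} to $G$, that is, having the same spectrum. The recognition problem for $G$ asks whether $h(G)$ is finite and, if it is, for a list of these groups.

Let $L$ be a simple linear or unitary group of dimension at least $45$. Work culminating in a theorem of Vasil'ev \cite{Vas15} shows that every group isospectral to $L$ is almost simple with socle $L$. Grechkoseeva \cite{Gr} found all such groups in odd characteristic. The recognition problem has since been solved for every finite simple group \cite{GSV}; see \cite{Survey} for its history.

Much less is known about almost simple groups that are not simple. The latest work we know of, \cite{GV}, deals with the socles $PSL_2(q)$ and ${}^2G_2(q)$. One obstacle in large rank is that the standard reduction \cite{Vas05} needs an odd prime $r$ dividing $|G|$ with $2r\notin\omega(G)$. There is no such prime in $PGL_n(q)$ when $n$ is even and $q$ is odd.

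In this paper we extend the recognition theorem \cite[Corollary]{Gr} from $L$ to all groups between $L$ and $\Aut L$, in the same dimensions and in every characteristic. Infinite values of $h$ now occur, and we determine exactly when.

We write $(a,b)$ and $[a,b]$ for the greatest common divisor and the least common multiple, and $(a)_b$ for the largest divisor of $a$ all of whose prime factors divide $b$. Signs are ignored when an integer is used as an order. If $|x|$ is a prime power, then $GL_n(x)$ means $GU_n(-x)$ for negative $x$, and similarly for $SL$, $PGL$ and $PSL$. Throughout, $p$ is a prime, $q=p^m$, $\varepsilon=\pm1$, and
$$n\geqslant45,\quad Q=\varepsilon q,\quad L=PSL_n(Q),\quad P=PGL_n(Q),\quad d=(n,Q-1).$$

Let $\varphi$ and $\tau$ be the automorphisms of $L$ induced by the $p$th power map on matrix entries and by the inverse-transpose map. Then $\Aut L=P\rtimes\Phi$, where $\Phi=\langle\varphi,\tau\rangle$ has order $2m$. Here $\Phi=\langle\varphi\rangle\times\langle\tau\rangle$ if $\varepsilon=1$, and $\varphi^m=\tau$ if $\varepsilon=-1$. The letters $A$ and $B$ always denote groups between $L$ and $\Aut L$. We put $c_A=|A\cap P:L|$ and denote the image of $A$ in $\Phi$ by $\Psi_A$.

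\begin{theorem}\label{t:structure}
Let $G$ be a finite group with $\omega(L)\subseteq\omega(G)\subseteq\omega(A)$. Then $G$ has a normal quasisimple subgroup $E$ with $E/Z(E)\simeq L$, and the exponent of $C_G(E)$ divides $c_A$. In particular, $G/C_G(E)$ is almost simple with socle $L$, and if $A\cap P=L$, then so is $G$.
\end{theorem}

The bound is sharp. If $n-1$ is not a power of $p$, then $P\times K$ is isospectral to $P$ for every finite group $K$ of exponent dividing $d$. This example can be read off from Buturlakin's description of $\omega(P)$ \cite{But08}, and we do not claim it as new.

\begin{theorem}\label{t:criterion}
We have $h(A)=\infty$ if and only if $c_A$ has a prime divisor $r$ for which at least one of the following holds:
\begin{enumerate}
\item $n-1$ is not a power of $p$;
\item some element of order $r$ of $A$ commutes with a regular unipotent element of $L$;
\item the Sylow $p$-subgroup of $\Psi_A$ is cyclic and non-trivial;
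\item $p=2$, the Sylow $2$-subgroup of $\Psi_A$ is non-cyclic of order $2k$, and $r$ does not divide $q^{2/k}-1$.
\end{enumerate}
If there is no such $r$, then every finite group isospectral to $A$ is almost simple with socle $L$.
\end{theorem}

Thus when $n-1$ is not a power of $p$, the number $h(A)$ is finite precisely when $A\cap P=L$.

The last theorem compares almost simple groups with one another. Let $\Theta=\langle\tau\rangle$ if $\varepsilon=1$, and let $\Theta$ be the Sylow $2$-subgroup of $\Phi$ if $\varepsilon=-1$.

\begin{theorem}\label{t:list}
\begin{enumerate}
\item If $\omega(A)=\omega(B)$, then $A\cap P=B\cap P$, and the odd part of $|\Psi_B|$ divides $b\,|\Psi_A|$, where $b=(c_A(Q-1)/d)_d$.
\item Let $P\leq A$ and $h(A)<\infty$. Then $h(A)=1$ unless all of the following hold: $nq$ is odd; the Sylow $2$-subgroup of $\Psi_A$ lies in $\Theta$; and either $Q\equiv1\pmod4$ or $n-2$ is not a power of $p$. In the exceptional case $d=1$, and the groups isospectral to $A$ are exactly the groups $L\rtimes(\Psi_0\times\Theta')$, where $\Psi_0$ is the Hall $2'$-subgroup of $\Psi_A$ and $\Theta'\leq\Theta$.
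\end{enumerate}
\end{theorem}

\begin{cor*}
The recognition problem is solved for all $A$ containing $P$, and so for all $A$ if $d=1$. If $d>1$, then $h(P)=1$ when $n-1$ is a power of $p$, and $h(P)=\infty$ otherwise.
\end{cor*}

We do not treat $n<45$. Also, if $h(A)<\infty$, $A\neq L$ and $P\not\leq A$, then we do not find the exact value of $h(A)$. In that case our results confine the isospectral groups to subgroups of $\Aut L$ satisfying Theorem \ref{t:list}(i).

Our proofs use the classification of finite simple groups but not the recognition theorems for $L$. A composition factor of Lie type in a foreign characteristic, which is the subject of \cite{Vas15}, is excluded by the elementary Lemma \ref{l:gap}. Its proof plays two solutions of an exponential equation against each other, as is done for the Goormaghtigh equation (see \cite{BS}). The use of cocliques follows \cite{Vas05}. Our treatment of covers adapts arguments of Mazurov \cite{Maz} and Zavarnitsine \cite{Zav}.

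\section{Spectra of classical groups and primitive prime divisors}

This section recalls the facts about spectra that we need and proves two arithmetical lemmas.

\begin{lemma}[\cite{But08}]\label{l:spec}
Let $|x|$ be a power of $p$. The set $\omega(PGL_n(x))$ consists of the divisors of $(x^n-1)/(x-1)$ and of the numbers
$$p^t[x^{n_1}-1,\dots,x^{n_s}-1],$$
where either $t=0$, $s\geqslant2$ and $\sum n_j=n$, or $t\geqslant1$, $s\geqslant0$ and $p^{t-1}+1+\sum n_j=n$. Those with $s\geqslant3$, or with $t\geqslant1$ and $s\geqslant2$, lie in $\omega(PSL_n(x))$.
\end{lemma}

Let $S$ be a simple classical group over a field of order $u$ and characteristic $v$. We say that $S$ is \emph{of the first kind} if $S=PSL_N(U)$ with $U=\pm u$, and \emph{of the second kind} if $S$ is $PSp_{2N}(u)$, $\Omega_{2N+1}(u)$ or $P\Omega^\pm_{2N}(u)$. Let $Y$ consist of the numbers $U^l$ in the first case and $\pm u^l$ in the second, where $1\leqslant l\leqslant N$. We call $l$ the \emph{weight} of such a number. For an odd prime $r\neq v$ dividing $|S|$, let $y(r)$ be the element of $Y$ of least weight that is congruent to $1$ modulo $r$.

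\begin{lemma}[\cite{But08,But10,VV05}]\label{l:class}
Let $N\geqslant5$.
\begin{enumerate}
\item The order of a semisimple element of $S$ divides $[y_1-1,\dots,y_s-1]$ for some $y_j\in Y$ of total weight $N$.
\item If $y,y'\in Y$ have total weight less than $N$, then $[y-1,y'-1]\in\omega(S)$. If $y$ has weight at most $N-3$, then $v(y-1)\in\omega(S)$.
\item If $r\neq r'$ and $y(r)=y(r')$, then $rr'\in\omega(S)$.
\item If $S$ is of the second kind, then it has an element of order at least $(u^N-1)/4$.
\end{enumerate}
\end{lemma}

Let $x=\pm p^f$ and $i\geqslant7$. Put $i'=i$ if $x>0$ or $4\mid i$. Otherwise put $i'=2i$ for odd $i$ and $i'=i/2$ for even $i$. By Zsigmondy's theorem \cite{Zs}, there is a prime $s_i(x)$ modulo which $p$ has order $fi'$. Then $x$ has order $i$ modulo $s_i(x)$, and $s_i(x)>fi'$. We write $s_i=s_i(Q)$. This prime does not divide $|\Out L|=2md$.

For $n/2<i\leqslant n$, let $\rho_i$ be the set of primes that do not divide $m$ and modulo which $Q$ has order $i$. It contains $s_i$. Let $k_i$ be the $\rho_i$-part of $Q^i-1$, and put $b_i=|Q^i-1|/k_i$. We call a prime $i$ \emph{large} if $n/2+5\leqslant i\leqslant n$; in particular, $i\geqslant29$. For such $i$ we have
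$$b_i=|Q-1|\,(i,Q-1)\,\mu_i,$$
where $\mu_i$ is the product of $(Q^i-1)_r$ over the primes $r\mid m$ modulo which $Q$ has order $i$.

\begin{lemma}\label{l:b}
There are at least five large primes. If $i$ and $j$ are two of them, then either $\mu_i\mu_j=1$, or $m\geqslant59$ and $\mu_i\mu_j\leqslant q^{2/3}$. Furthermore, $b_ib_j\max(b_i,b_j)\leqslant q^7/4$ and $k_i>q^{i-4}$.
\end{lemma}

\begin{proof}
For $n\geqslant59$, the interval $(n/2,n]$ contains at least seven primes \cite{Son}, and at most two of them are less than $n/2+5$. For $45\leqslant n\leqslant58$, five of the primes $29,31,37,41,43,47,53$ are large.

A prime $r$ dividing $\mu_i$ is congruent to $1$ modulo $2i$, so $m\geqslant r\geqslant59$. Since $Q^i-1$ divides $p^{2mi(r-1)}-1$, we have
$$(Q^i-1)_r\leqslant(m)_r(p^{r-1}-1)_r\leqslant(m)_r\,p^{r/2}.$$
The sum of the prime divisors of $m$ is at most $m$. Hence $\mu_i\mu_j\leqslant mp^{m/2}\leqslant q^{2/3}$ if $\mu_i\mu_j>1$.

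If $q<28$, then $b_i=b_j\leqslant q+1$, and $(q+1)^3\leqslant q^7/4$. If $q\geqslant28$, then $(i,Q-1)(j,Q-1)\leqslant q+1$ gives
$$b_ib_j\max(b_i,b_j)\leqslant(q+1)^5q^{4/3}\leqslant q^7/4.$$
In particular, $b_i\leqslant q^{7/2}/2$, and the bound for $k_i$ follows.
\end{proof}

\begin{lemma}\label{l:gap}
Let $i<j$ be large primes and $v$ a prime. Suppose that $y,y'$ are integers such that $|y|$ and $|y'|$ are powers of $v$,
$$1<|y|,|y'|\leqslant q^{n+3},\qquad k_i\mid y-1,\qquad k_j\mid y'-1.$$
Then $v=p$.
\end{lemma}

\begin{proof}
Put $z=Q^i$, $z'=Q^j$, $w=z'/z=q^{j-i}$ and $\beta=\max(b_i,b_j)$. Consider
\begin{align*}
D&=wy(y'-1)(z-1)-y'(y-1)(z'-1)\\
&=y'(z'-1)-wy(z-1)-(w-1)yy'.
\end{align*}
The first line shows that $D$ is divisible by the pairwise coprime numbers $k_i$, $k_j$ and $\min(|y|,|y'|)$.

By Lemma \ref{l:b}, the numbers $|y|$, $|y'|$, $|z|$ exceed $2^{20}$. Also
$$|z'-1|\leqslant w(|z-1|+2),\qquad |z-1|\leqslant\beta(|y|+1),\qquad |z-1|\leqslant|z'-1|\leqslant\beta(|y'|+1).$$
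So the second line gives $|D|\leqslant3.1\,w\beta|yy'|$. On the other hand, $2i\geqslant n+10$, whence
$$k_ik_j\geqslant0.99\,wq^{2i}/(b_ib_j)\geqslant3.9\,w\beta q^{n+3}.$$
Thus $|D|<k_ik_j\min(|y|,|y'|)$, and $D=0$. With $t=y'/y$, this equality reads
\begin{equation}\label{e:t}
(t-1)(z'-1)=(w-1)(y'-1).
\end{equation}
In particular, $t\neq1$.

Assume that $v\neq p$. Comparing $v$-parts in the first line, we obtain
$$|t|=(z-1)_v/(z'-1)_v=(b_i)_v/(b_j)_v.$$
Let $t_0$ be whichever of $t$ and $1/t$ is an integer. The numbers $(i,Q-1)$, $(j,Q-1)$, $\mu_i$, $\mu_j$ are pairwise coprime, so $|t_0|$ divides one of them. Since $(w-1,z'-1)=|Q-1|$, equation \eqref{e:t} shows that $W=(w-1)/|Q-1|$ divides $t_0-1$. As $j-i$ is even, $Q+1$ divides $W$. Hence $|t_0|\geqslant q-2$.

By Lemma \ref{l:b}, this inequality rules out the possibility that $|t_0|>1$ divides $\mu_i\mu_j$. If $|t_0|\in\{i,j\}$ divides $Q-1$, then $q\geqslant28$ and $t_0=\pm(Q-1)$. Then $Q+1$ divides $3$, which is absurd.

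So $t=-1$ and $W\leqslant2$. It follows that $j=i+2$ and $Q\in\{-2,-3\}$. In particular, $j\equiv1\pmod6$.

If $Q=-2$, then \eqref{e:t} gives $3y'=2^{j+1}+5$. This number is divisible by $9$, so it is a power of $3$. But it is congruent to $5$ modulo $8$.

If $Q=-3$, then $4y'=3^j+5$. This number is divisible by $8$, so it equals $2^l$ for some $l$. Reducing modulo $7$ gives $3\mid l$. Then $2^l\equiv\pm1\pmod9$, whereas $3^j+5\equiv5\pmod9$.
\end{proof}

\section{Extensions by outer automorphisms}

Here we study the orders of elements in the cosets of $L$ in $\Aut L$.

For $\sigma=\varphi^a\tau^b$, put $\chi(\sigma)=(-1)^bp^a$. This number is defined up to a power of $Q$. So for every prime $s\neq p$, the map $\chi$ induces a homomorphism $\Phi\to\mathbb F_s^\times/\langle Q\rangle$. We denote its kernel by $\Phi_s$.

If $x$ is an integer with $x^k=Q$, put $\sigma_x=\varphi^{m/k}$ for $x>0$ and $\sigma_x=\varphi^{m/k}\tau$ for $x<0$. Then $|\sigma_x|=k$ and $\chi(\sigma_x)=x$. Every subgroup of $\Phi$ not containing $\tau$ is generated by some $\sigma_x$.

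Let $\delta_x\in PGL_n(x)$ be the image of $\diag(\lambda,1,\dots,1)$ with $|\lambda|=|x-1|$, and let $\delta=\delta_Q$. Modulo $L$, we have $\delta^\sigma=\delta^{\chi(\sigma)}$. We denote the unipotent Jordan block of size $b$ by $J_b$.

\begin{lemma}[{\cite[Lemmas 3.3 and 4.6]{Gr}}]\label{l:shin}
\begin{enumerate}
\item If $x^k=Q$, then $\omega(\sigma_x\delta^iL)=k\cdot\omega(\delta_x^iPSL_n(x))$.
\item Let $\sigma\in\Phi$, $\tau\in\langle\sigma\rangle$, $|\sigma|=2k$ and $q=q_0^k$. Then $\omega(\sigma P)$ consists of the projective orders of the matrices $gg^\tau$, $g\in GL_n(q_0)$, multiplied by $2k$. If $nq$ is odd, then $\omega(\sigma L)=2k\cdot\omega(Sp_{n-1}(q_0))$.
\end{enumerate}
\end{lemma}

If $d$ is odd in (ii), then the cosets of $L$ in $\sigma P$ are conjugate, so $\omega(\sigma L)=\omega(\sigma P)$. Every matrix $gg^\tau$ is conjugate to its inverse. Conversely, let $q_0$ be even. Then a matrix has the form $gg^\tau$ whenever it is conjugate to its inverse and its Jordan blocks with eigenvalue $1$ have odd sizes \cite{Wall,FG}.

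The next estimates are of the same type as those in \cite{GMPS}.

\begin{lemma}\label{l:bound}
Elements of $\Aut L$ have order less than $q^n$. Those outside $P$ have order less than $8q^{n/2}$.
\end{lemma}

\begin{proof}
Elements of $PGL_n(x)$ have order less than $|x|^n$. This is well known for $x>0$. For $x<0$ it follows from Lemma \ref{l:spec}, since $p^t\leqslant|x|^{p^{t-1}}$ and
$$[x^{n_1}-1,\dots,x^{n_s}-1]\leqslant(|x|+1)|x|^{\sum n_j-s}.$$
So if $x^k=Q$ and $k\geqslant2$, then the orders in $\sigma_xP$ are less than $kq^{n/k}\leqslant2q^{n/2}$.

Now let $a\in GL_n(q_0)$ be conjugate to its inverse. Its distinct eigenvalues other than $\pm1$ fall into sets of even sizes $2l_j$, and the orders of the eigenvalues in the $j$th set divide $q_0^{l_j}\pm1$. Since $\prod_{l\geqslant1}(1+2^{-l})<2.4$, the $p'$-part of $|a|$ is at most $2.4\,q_0^{\sum l_j}$. If the $p$-part of $|a|$ is $p^t>1$, then $a$ has a Jordan block of size at least $b=p^{t-1}+1$. In this case $2\sum l_j\leqslant n-b$ and $p^t\leqslant\sqrt2\,q_0^{b/2}$. Thus $|a|<4q_0^{n/2}$ in all cases. The orders in Lemma \ref{l:shin}(ii) are therefore less than $8kq^{n/(2k)}\leqslant8q^{n/2}$.
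\end{proof}

Put $a_n=|Q^n-1|/(|Q-1|d)$ and $a_{n-1}=|Q^{n-1}-1|/d$. These are coprime elements of $\omega(L)$.

\begin{lemma}\label{l:torus}
Let $i\in\{n-1,n\}$.
\begin{enumerate}
\item Let $a\in L$ have prime order $s$, where $Q$ has order $i$ modulo $s$. Then $T=C_P(a)$ is cyclic of order $da_i$, and $|T\cap A|=c_Aa_i$. If $g\in\sigma P$ centralizes $a$, where $\sigma\in\Phi$, then $g$ acts on $T$ as the power map with exponent $\chi(\sigma)Q^j$ for some $j$. In particular, $\sigma\in\Phi_s$.
\item A multiple of $a_i$ lies in $\omega(A)$ if and only if it divides $c_Aa_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $T$ is a maximal torus, so $TL=P$. It is the image of the group of matrices with eigenvalues $\zeta,\zeta^Q,\dots,\zeta^{Q^{i-1}}$, together with $1$ if $i=n-1$, where $\zeta^{Q^i-1}=1$. The element $g$ normalizes this group and raises eigenvalues to the power $\chi(\sigma)$. This gives (i).

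Since $a_i>8q^{n/2}$, an element of order divisible by $a_i$ lies in $P$. It centralizes an element of order $s_i$, so (ii) follows from (i).
\end{proof}

We say that $\sigma\in\Psi_A$ \emph{splits} in $A$ if $A$ contains a $P$-conjugate of $\sigma$. In this case the powers of $\sigma$ split too, and $\omega(\sigma L)\subseteq\omega(A)$.

\begin{lemma}\label{l:split}
Elements of $\Psi_A$ of order coprime to $d$ split in $A$. A product of two split elements of coprime orders splits.
\end{lemma}

\begin{proof}
Identify the set of cosets of $(A\cap P)\Phi$ in $\Aut L$ with the cyclic group $P/(A\cap P)$. The abelian group $\Psi_A\simeq A/(A\cap P)$ acts on it by affine maps, and an element splits exactly when it has a fixed point. We may look for fixed points in each primary component separately. By averaging, a group of order coprime to that of the component has a fixed point in each non-empty invariant affine subspace. This proves the first claim. For the second, one of the two elements has order coprime to that of the component, and we let it act on the fixed points of the other.
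\end{proof}

\begin{lemma}\label{l:two}
Let $d$ be odd, and suppose that $\omega(A)$ and $\omega(B)$ contain the same numbers coprime to $d$. Then $\Psi_A$ and $\Psi_B$ have the same Sylow $2$-subgroup, unless $q$ is odd and both Sylow $2$-subgroups lie in $\Theta$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1$ and $x^k=q$, where $k>1$ is a power of $2$. Let $i\in\{n-1,n\}$ be odd, and put $s=s_i(x)$. Then $q$ has order $i$ modulo $s$, and $s\nmid|\Out L|$. The group $\Phi_s$ contains $\sigma_x$ but not $\tau$, so it is cyclic. Also $da_i$ is odd. By Lemma \ref{l:torus}, the image in $\Phi$ of an element of order $ks$ generates $\langle\sigma_x\rangle$. Together with Lemmas \ref{l:shin} and \ref{l:split}, this shows that $ks\in\omega(A)$ if and only if $\sigma_x\in\Psi_A$. Hence $\Psi_A$ and $\Psi_B$ have the same $2$-elements other than $\tau$.

So for either $\varepsilon$, we may assume that both Sylow $2$-subgroups lie in the cyclic group $\Theta$. Let $q$ be even, and let $2^t$ be the $2$-exponent of $L$. One of $J_n$ and $\diag(J_{n-1},1)$ has order $2^t$ and blocks of odd size. By Lemma \ref{l:shin}, the $2$-exponent of $A$ is $2^t(|\Psi_A|)_2$. The same holds for $B$, and the claim follows.
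\end{proof}

\section{The large composition factor and its covers}

In this section we prove Theorem \ref{t:structure}. In the first two lemmas, $G$ is a finite group with $\omega(L)\subseteq\omega(G)\subseteq\omega(\Aut L)$.

Two primes $r\neq s$ are \emph{adjacent} in a group if it has an element of order $rs$. We refer to the sets $\rho_i$ with $n/2<i\leqslant n$ as \emph{classes}, and denote their union by $\rho$. No prime of $\rho$ divides $|\Out L|$. So by Lemma \ref{l:spec}, we have $k_i\in\omega(G)$, and primes from distinct classes are not adjacent in $G$. A group \emph{meets} a class if its order is divisible by a prime of that class.

\begin{lemma}\label{l:factor}
There is a normal subgroup $K$ of $G$ such that $G/K$ is almost simple with socle $S$ and $|G|/|S|$ has prime divisors in at most two classes.
\end{lemma}

\begin{proof}
A $\rho$-solvable group has a solvable Hall $\rho$-subgroup. Among any three prime divisors of the order of a solvable group, two are adjacent \cite[Theorem 1]{Hig}. Hence a $\rho$-solvable section of $G$ meets at most two classes.

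Let $K$ be the largest normal $\rho$-solvable subgroup of $G$. The socle of $G/K$ is a product $S_1\times\dots\times S_l$ of nonabelian simple groups, each of which meets some class.

Assume that $l\geqslant2$. Then all $S_j$ meet one and the same class, and no other. The kernel of the action of $G/K$ on the factors is solvable modulo the socle. So its preimage in $G$ meets at most five classes. Take an element of $G/K$ whose order is a prime in another class. It permutes the factors non-trivially, and hence centralizes a diagonal copy of some $S_j$. This makes primes from distinct classes adjacent, a contradiction. Thus $l=1$.

A minimal supplement to $S=S_1$ in $G/K$ intersects $S$ in a nilpotent group, so it is solvable. Its preimage in $G$ is $\rho$-solvable and has order divisible by $|G|/|S|$.
\end{proof}

\begin{lemma}\label{l:SL}
In Lemma \ref{l:factor}, we have $S\simeq L$.
\end{lemma}

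\begin{proof}
Let $J$ be the set of $i$ such that no prime of $\rho_i$ divides $|G|/|S|$. Then $|J|\geqslant\lceil n/2\rceil-2\geqslant21$, and $J$ contains at least three large primes. Also $k_i\in\omega(S)$ for $i\in J$. Sporadic groups, exceptional groups and classical groups with $N\leqslant4$ have at most $12$ pairwise non-adjacent primes \cite{VV11}, so $S$ is none of these.

Suppose that $S$ is alternating of degree $N$. At most one class contains a prime not exceeding $N/2$. For every other $i\in J$, the number $k_i$ is a prime not exceeding $N$. Taking $i$ large, we obtain $N>q^{n/2}$. By Bertrand's postulate, there are primes in $(N/16,N/8]$, $(N/8,N/4]$ and $(N/4,N/2]$. Their product lies in $\omega(S)$ and exceeds $N^3/512>q^n$. This contradicts Lemma \ref{l:bound}.

So $S$ is classical, and we use the notation of Lemma \ref{l:class}. By part (iii) of that lemma, the numbers $y(r)$ are distinct for primes $r$ from distinct classes. At most six of them have weight greater than $N-3$. So by part (ii), we have $v\notin\rho_i$ for all $i\in J$.

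We claim that $u^N\leqslant q^{n+3}$. For the second kind, this follows from Lemmas \ref{l:class}(iv) and \ref{l:bound}. For the first kind, the weights of the numbers $y(s_i)$, $i\in J$, are distinct, and at most one of them is less than $N/2$. Thus $|J|\leqslant N/2+2$, that is,
\begin{equation}\label{e:N}
N\geqslant n-8.
\end{equation}
Since $U^{N-2}-1\in\omega(S)$, we have $u^{N-2}\leqslant q^n$. Hence $u^N\leqslant q^{n+2n/(n-10)}<q^{n+3}$.

Next we show that, for all $i\in J$ but at most one, $k_i$ divides $y-1$ for some $y\in Y$. If this fails for $i$, then Lemma \ref{l:class}(i) provides $y_1\neq y_2$ of total weight at most $N$ such that both $y_1-1$ and $y_2-1$ have prime divisors in $\rho_i$. Suppose that $y_1'$, $y_2'$ arise in the same way from another class. By Lemma \ref{l:class}(ii), each pair $y_a,y_b'$ has total weight at least $N$. So all four weights equal $N/2$, and then $y_1'\in\{y_1,y_2\}$. But now $y_1'-1\in\omega(S)$ has prime divisors in two classes, a contradiction.

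We therefore have large primes $i<j$ and $y,y'\in Y$ with $k_i\mid y-1$ and $k_j\mid y'-1$. Lemma \ref{l:gap} gives $v=p$. Write $u=p^f$ and $|y|=p^a$. Then
$$q^{i/2}+1<k_i\leqslant(y-1,Q^i-1)\leqslant p^{(a,mi)}+1,$$
so $mi$ divides $a$. As $|y|<q^{2i}$, we obtain $|y|=q^i$, and hence $y=Q^i$. Likewise $y'=Q^j$. It follows that $f$ divides $(mi,mj)=m$. Thus $q=u^e$ for some $e$, and $N\geqslant ej$.

Assume that $e\geqslant2$, and put $l=e(j-1)+1$. Then $n<l<N$ and $(l,2e)=1$. Let $s=s_l(U)$, where we take $U=u$ for the second kind. This prime divides $|S|$ and exceeds $fl>m$. The order of $Q$ modulo $s$ is $l$ or $2l$. So $s\nmid|\Aut L|$, a contradiction. Thus $u=q$.

If $S$ is of the second kind, then $s_i(-Q)$ divides $|S|$, because $i<N$. But it does not divide $|\Aut L|$. Hence $S$ is of the first kind, and $y=Q^i$ gives $U=Q$. Since $s_N$ divides $|S|$, we have $N\leqslant n$.

Assume that $N<n$. Then $s_n\nmid|\Aut S|$, so $K$ has a non-trivial Sylow $s_n$-subgroup $R$. Let $l=\lfloor N/2\rfloor$. By \eqref{e:N}, we have $n/3<l<n/2$. The Sylow $s_l$-subgroups of $S$ are not cyclic. By the Frattini argument, neither are those of $N_G(R)$, so they cannot act on $R$ without fixed points. Thus $s_ls_n\in\omega(G)$. This is impossible, as $l\nmid n$.
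\end{proof}

\begin{lemma}\label{l:module}
Let $V$ be an elementary abelian normal $r$-subgroup of a finite group $X$. Suppose that $X/V$ is a quotient of $SL_n(Q)$ and acts on $V$ irreducibly and non-trivially. Then $\omega(X)\not\subseteq\omega(\Aut L)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:bound}, it suffices to find a number in $\omega(X)\setminus\omega(P)$ that is at least $8q^{n/2}$.

Suppose first that $r\neq p$. Put $e=6$ if $r\mid Q^2+Q+1$, put $e=4$ if $r\mid Q^2+1$, and put $e=2$ otherwise. In each case,
\begin{equation}\label{e:r}
(Q^l-1)_r\leqslant(Q^e-1)_r\quad\text{for }1\leqslant l\leqslant e+2.
\end{equation}
Let $j$ be the multiple of $e$ with $3\leqslant n-j\leqslant e+2$. The affine group of the field of order $q^j$ embeds in $GL_{j+1}(q)$, and also in $GL_{j/2+1}(q^2)\leq GU_{j+2}(q)$. So it embeds in $SL_n(Q)$. It has trivial center, and hence acts on $V$ faithfully.

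This is a Frobenius group whose kernel is a $p$-group. Therefore its cyclic complement of order $q^j-1$ has a non-zero free submodule in $V$. It follows that $r(q^j-1)\in\omega(X)$, as in \cite[Lemma 1]{Maz}.

This number is divisible by $s_j$. If it divides a number from Lemma \ref{l:spec}, then one of the parts equals $j$ and the others are at most $e+2$. By \eqref{e:r}, the $r$-part of such a number is only $(q^j-1)_r$. So $r(q^j-1)\notin\omega(P)$.

Now let $r=p$. Write $n-1=2a+b$ with $b-2a\in\{-4,-1,1,2\}$. Let $g=\diag(g_1,g_2,1)\in SL_n(Q)$ be chosen as follows. The block $g_1$ has order $Q^a+1$ and lies in a cyclic torus of order $Q^{2a}-1$ of $GL_{2a}(Q)$. The block $g_2$ generates the subgroup of determinant $1$ in a cyclic torus of order $Q^b-1$ of $GL_b(Q)$.

The eigenvalues of $g_1$ form $a$ pairs of mutually inverse elements, and $b\leqslant2a+2$. Hence for each $l$ with $0\leqslant l\leqslant n$, some $l$ eigenvalues of $g$ have product $1$. In other words, $g$ has eigenvalue $1$ on every exterior power of the natural module.

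By Suprunenko's theorem \cite{Sup}, an irreducible $p$-restricted module for the algebraic group $SL_n$ has the same set of weights as its counterpart in characteristic zero. So its weights include those of some exterior power, and $g$ has eigenvalue $1$ on it. By Steinberg's restriction and tensor product theorems, $g$ fixes a non-zero vector of $V$. Also $\langle g\rangle$ contains no non-trivial scalars. Thus $p|g|\in\omega(X)$.

Since $(2a,b)$ divides $4$, we have $(Q^a+1,Q^b-1)\leqslant q^2+1$. Moreover, $a+b\geqslant(3n-7)/4$. Hence
$$p|g|\geqslant\frac{2(q^a-1)(q^b-1)}{(q+1)(q^2+1)}>q^{a+b-3}>8q^{n/2}.$$
Finally, $ps_{2a}s_b$ divides $p|g|$. It does not lie in $\omega(P)$, because $[2a,b]\geqslant2a+b>n-2$.
\end{proof}

Recall that a \emph{component} is a subnormal quasisimple subgroup. It centralizes every normal subgroup that does not contain it.

\begin{lemma}\label{l:comp}
Let $X$ be a finite group with $\omega(X)\subseteq\omega(\Aut L)$, and let $X/K\simeq L$. Then $X$ has a component not contained in $K$.
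\end{lemma}

\begin{proof}
We use induction on $|X|$ and may assume that $K\neq1$. Let $V\leq K$ be a minimal normal subgroup of $X$. By induction, $X/V$ has a component $X_1/V$ not contained in $K/V$. If $X_1<X$, we apply induction to the subnormal subgroup $X_1$. So let $X/V$ be quasisimple. It is then a quotient of the universal cover $SL_n(Q)$ of $L$.

If $V$ is abelian, then it is central by Lemma \ref{l:module}, and $X'$ is the required component.

Otherwise, let $R$ be a non-trivial Sylow subgroup of $V$. Then $N_X(R)$ is a proper supplement to $V$. By induction, it has a component $E$ not contained in $K$. We have $X=VE$. Also $E$ centralizes $R$, and so normalizes every simple factor of $V$. Hence $V$ is simple. Since $\Out V$ is solvable, $X=V\times C_X(V)$, and $C_X(V)$ is the required component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure}]
Apply Lemma \ref{l:comp} to the preimage in $G$ of the group $S\simeq L$ from Lemmas \ref{l:factor} and \ref{l:SL}. Distinct components commute, so the resulting component $E$ is unique. It is therefore normal in $G$. Also $E/Z(E)\simeq L$ and $C_G(E)=K$.

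Let $g\in K$ and $i\in\{n-1,n\}$. Then $[|g|,a_i]\in\omega(G)\subseteq\omega(A)$. By Lemma \ref{l:torus}(ii), the order of $g$ divides $(c_Aa_{n-1},c_Aa_n)=c_A$.
\end{proof}

\section{Unrecognizable groups}

In this section we prove Theorem \ref{t:criterion}. We denote the $p$-exponent of $L$ by $p^t$. Thus $n-1$ is a power of $p$ exactly when $n=p^{t-1}+1$. In that case the elements of order $p^t$ of $PGL_n(x)$ are the regular unipotent ones.

\begin{lemma}\label{l:absorb}
Let $r$ be a prime divisor of $c_A$. Let $x^k=Q$, where $r\nmid k$ and $x\equiv1\pmod r$. Suppose that $g\in A\cap\sigma_xP$ has order coprime to $r$. Then either $r|g|\in\omega(A)$, or $n=p^{t-1}+1$, $|g|=kp^t$ and $\sigma_x$ splits in $A$.
\end{lemma}

\begin{proof}
The number $d_x=(n,x-1)$ divides $d$ and has the same $r$-part. Let $M$ be the subgroup of $PGL_n(x)$ containing $PSL_n(x)$ with index $r$. It contains all elements of order $r$.

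Let $g\in\sigma_x\delta^iL$. By Lemma \ref{l:shin}, we have $|g|=k|a|$ for some $a\in\delta_x^iPSL_n(x)$. Since $\delta^{d/r}\in A$, the same lemma gives $k\cdot\omega(aM)\subseteq\omega(A)$.

Suppose that some $a'\in aPSL_n(x)$ has order divisible by $|a|$, and that $r$ divides the order of its centralizer in $PGL_n(x)$. Then either $a'$ or its product with a commuting element of order $r$ has order divisible by $r|a|$. So $r|g|\in\omega(A)$.

Let $\hat a\in GL_n(x)$ be a preimage of $a$. Up to a power of $p$, the order of the centralizer of $\hat a$ is $\prod_j|GL_{m_j}(x^{n_j})|$ \cite{Wall}. Here the $j$th factor corresponds to an orbit of $n_j$ eigenvalues under the $x$th power map, each having $m_j$ Jordan blocks of one size. Recall that $r$ divides $x-1$. So we can take $a'=a$, unless there is only one factor, $m_1=1$ and $r\nmid n_1$.

In the remaining case, $n=n_1b$ with $b>1$, and $\hat a$ has the Jordan form of $a_0\otimes J_b$ for some semisimple $a_0\in GL_{n_1}(x)$. If $n_1>1$, then $n_1+b+2\leqslant n$. We take $a'$ to be the image of an element $\diag(a_0,J_b,\mu,1,\dots,1)$ of $GL_n(x)$ with determinant $\det\hat a$.

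If $n_1=1$, then $a$ is regular unipotent and $|g|=kp^t$. If $n-1$ is not a power of $p$, we take a unipotent $a'$ of type $\diag(J_{n-1},1)$. Otherwise we note that $a\in PSL_n(x)$, so $d_x=(d,x-1)$ divides $i$. Then $\sigma_x\delta^iL$ is conjugate to $\sigma_xL$ by a power of $\delta$, and $\sigma_x$ splits.
\end{proof}

\begin{lemma}\label{l:suff}
If a prime divisor $r$ of $c_A$ satisfies one of the conditions {\rm(i)--(iv)} of Theorem \ref{t:criterion}, then $h(A)=\infty$.
\end{lemma}

\begin{proof}
If $r=2$ or $\Psi_A$ is cyclic, put $\Delta=1$. Otherwise let $\Delta$ be the Sylow $2$-subgroup of $\Psi_A\cap\Phi_r$. In both cases $\tau\notin\Delta$. Every subgroup of $\Delta$ is generated by some $\sigma_x$ with $x\equiv1\pmod r$ and $r\nmid|\sigma_x|$.

The quotient of $\Psi_A$ by the product of $\Delta$ and the Sylow $r$-subgroup is a cyclic $r'$-group. Let $V$ be a faithful irreducible module for this quotient over $\mathbb F_r$. We will show that $\omega(V^l\rtimes A)=\omega(A)$ for all $l$.

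For $g\in A$, the operator $1+g+\dots+g^{|g|-1}$ vanishes on $V$ unless $r\nmid|g|$ and the image of $g$ in $\Phi$ lies in $\Delta$. So we only need to prove that $r|g|\in\omega(A)$ for such $g$. By Lemma \ref{l:absorb}, this is true under condition (i). It remains to prove that
\begin{equation}\label{e:goal}
rlp^t\in\omega(A)
\end{equation}
when $n=p^{t-1}+1$ and $\sigma_x\in\Delta$ is a split element of order $l$.

Suppose that (ii) holds. Then $A$ has an element $g_1$ of order $rp^t$ whose $p$-part is regular unipotent, so we may assume that $l>1$. Then $r$ is odd. The centralizer in $P$ of a regular unipotent element is a $p$-group. Hence, replacing $g_1$ by a suitable power, we may assume that its image in $\Phi$ is some $\sigma_{x'}$ of order $r$. By Lemma \ref{l:shin}, the corresponding coset of $PSL_n(x')$ contains a $p$-element, so it is the trivial coset. As at the end of the previous proof, $\sigma_{x'}$ splits. By Lemma \ref{l:split}, the group $\langle\sigma_x\sigma_{x'}\rangle$ has a split generator $\sigma_{x_1}$ of order $rl$. Now \eqref{e:goal} follows from Lemma \ref{l:shin}(i).

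For the other two conditions, we use the following remark. Suppose that $\sigma_{x_1}$ is a split element of order $pl$, and that the order $o$ of $x_1$ modulo $r$ satisfies $p^{t-2}+1+o<n$. Then $rp^{t-1}\in\omega(PSL_n(x_1))$ by Lemma \ref{l:spec}, and \eqref{e:goal} follows.

Suppose that (iii) holds and $p$ is odd. By Lemma \ref{l:split}, the element $\sigma_x$ and an element of order $p$ generate a group with a split generator $\sigma_{x_1}$. As $n$ is even, $o<r\leqslant n/2$, and the remark applies.

Suppose that (iii) holds and $p=2$. Then $\Psi_A$ is cyclic and $l=1$. If the involution of $\Psi_A$ is some $\sigma_{x_1}$, then $o\leqslant2$ and the remark applies. Otherwise $\tau\in\Psi_A$. Take $a_0\in SL_2(q)$ of order $r$. The matrix $\diag(J_{n-2},a_0)$ has the form $gg^\tau$ and projective order $2^{t-1}r$. Hence $2^tr\in\omega(\tau L)\subseteq\omega(A)$.

Finally, suppose that (iv) holds. The Sylow $2$-subgroup of $\Psi_A$ is $\langle\varphi^{m/k},\tau\rangle$. Since $q^{2/l}=x^2\equiv1\pmod r$, we have $l<k$. The remark applies to $x_1=q^{1/(2l)}$, for which $o\leqslant4$.
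\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Let $\omega(G)=\omega(A)$, let $E$ be as in Theorem \ref{t:structure}, and put $K=C_G(E)$. If $K=1$, then $G$ is almost simple with socle $L$, and there are only finitely many such groups. So in view of Lemma \ref{l:suff}, it suffices to show that every prime divisor $r$ of $|K|$ satisfies one of (i)--(iv). Note that $r$ divides $c_A$.

We may assume that $n=p^{t-1}+1$. We have $rp^t\in\omega(G)=\omega(A)$, so (ii) holds if $p\nmid|\Psi_A|$. If (iii) and (iv) also fail, we are left with the following case: $p=2$, $\varepsilon=1$, the Sylow $2$-subgroup of $\Psi_A$ is $\Sigma=\langle\varphi^{m/k},\tau\rangle$ with $k\geqslant2$, and $q^{2/k}\equiv1\pmod r$.

By Lemma \ref{l:two}, applied to $B=G/K$, the group $\Sigma$ is also the Sylow $2$-subgroup of $\Psi_B$. Since $|K|$ is odd, a Sylow $2$-subgroup of $G$ normalizes some Sylow $r$-subgroup $R$ of $K$. It acts on $\Omega_1(Z(R))$ through $\Sigma$. On an irreducible submodule, $\Sigma$ induces a cyclic group. So the kernel of this action contains an element $\sigma$ outside the Frattini subgroup of $\Sigma$.

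We may take $\sigma=\varphi^{m/k}$, or $\sigma=\varphi^{m/l}\tau$ with $l\mid k$. Then $G$ has an element $g$ that maps to $\sigma$ and is such that the whole coset $gE$ centralizes an element of order $r$. By Lemma \ref{l:split},
\begin{equation}\label{e:lcm}
[r,a]\in\omega(A)\quad\text{for all }a\in\omega(\sigma L).
\end{equation}

Suppose that $\sigma=\varphi^{m/k}$ or $\sigma=\varphi^{m/k}\tau$. Then \eqref{e:lcm} and Lemma \ref{l:shin} give an element of order $rk2^t$ in $A$. Its $rk$th power lies in $L$ and has order $2^t$. So (ii) holds.

Now suppose that $\sigma=\varphi^{m/l}\tau$ with $l<k$. Then $x=-q^{1/l}$ is congruent to $-1$ modulo $r$. Put $s=s_n(x)$ if $l>1$, and $s=s_{n-1}$ if $l=1$. In both cases $|\sigma|s\in\omega(\sigma L)$. For $l=1$ this holds because $n-1$ is even, so a matrix of order $s$ is conjugate to its inverse.

The order of $2$ modulo $s$ is $2nm/l$ or $(n-1)m$, and that of $q$ is $n$ or $n-1$, respectively. Hence $|\Phi_s|$ is $l$ or $2$, and $\Phi_s=\langle\sigma\rangle$.

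By \eqref{e:lcm}, the group $A$ has an element of order $|\sigma|rs$. Apply Lemma \ref{l:torus} to its $s$-part. Its $r$-part lies in the torus $T$. Since $|T|$ is odd, its $2$-part maps to an odd power of $\sigma$. Thus the $2$-part acts on $T$ as a power map whose exponent is $-1$ modulo $r$. It therefore inverts the $r$-part, a contradiction.
\end{proof}

\section{Isospectral almost simple groups}

It remains to compare the spectra of subgroups of $\Aut L$.

\begin{proof}[Proof of Theorem \ref{t:list}]
(i) Lemma \ref{l:torus}(ii) gives $c_A=c_B$, and so $A\cap P=B\cap P$. Let $r$ be an odd prime such that $k=(|\Psi_B|)_r$ is greater than $k_0=(|\Psi_A|)_r$. Define $x$ by $x^k=Q$, so that $\sigma_x\in\Psi_B$. Let $o$ be the order of $Q$ modulo $r$, with $o=\infty$ if $r=p$. We choose a number $a$ as follows.

If $o=1$, put $a=s_i(x)$, where $i=n$ if $r\nmid n$ and $i=n-1$ otherwise. If $o=\infty$, make the same choice. If $3\leqslant o<\infty$, put $a=s_i(x)$, where $i\in\{n-2,n-1,n\}$ is divisible by neither $r$ nor $o$.

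If $o=2$, let $N\in\{n-1,n\}$ be even. The interval $(N/3,N/2)$ contains three consecutive odd numbers. For one of them, say $j$, neither $j$ nor $i=N-j$ is divisible by $r$. Put $a=s_i(x)s_j(x)$.

The indices $i$ and $j$ are coprime to $k$. So they are also the orders of $Q$ modulo the corresponding prime factors of $a$. In particular, $a$ is coprime to $r|\Out L|$.

The group $PSL_n(x)$ has an element of order $a$ lying in a maximal torus of $PGL_n(x)$. Hence every coset of $PSL_n(x)$ in $PGL_n(x)$ contains an element of order divisible by $a$. By Lemma \ref{l:shin}, we have $ka\in\omega(B)=\omega(A)$. Taking the $k_0$th power of an element of this order, we obtain
$$(k/k_0)\,a\in\omega(A\cap P).$$

If $o>1$, then $ra\notin\omega(P)$ by Lemma \ref{l:spec}. So $o=1$, and Lemma \ref{l:torus}(i) shows that $k/k_0$ divides $c_Aa_i$. If $r\nmid n$, then $r\nmid da_n$, which is a contradiction. Thus $r$ divides $d$, and $k/k_0$ divides $(c_Aa_{n-1})_r=(b)_r$.

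(ii) By Theorem \ref{t:criterion} and part (i), a group isospectral to $A$ is some $B$ containing $P$. The regular unipotent elements form a single class of $P$, so the centralizer in $A$ of one of them maps onto $\Psi_A$. As $h(A)<\infty$, condition (ii) of Theorem \ref{t:criterion} fails, and hence $(d,|\Psi_A|)=1$. Similarly, $(d,|\Psi_B|)=1$. By part (i), the groups $\Psi_A$ and $\Psi_B$ have the same Hall $2'$-subgroup $\Psi_0$.

If $d$ is even, this means that $B=A$. If $q$ is even, then $B=A$ by Lemma \ref{l:two}. So let $nq$ be odd. Then $n-1$ is not a power of $p$, and $d=1$ by Theorem \ref{t:criterion}. By Lemma \ref{l:two}, we may assume that the Sylow $2$-subgroups $\Theta_A$ of $\Psi_A$ and $\Theta_B$ of $\Psi_B$ lie in $\Theta$.

We use the description of $\omega(Sp_{n-1}(q_0))$ from \cite{But10}. Its elements divide the numbers
$$p^j[q_0^{n_1}\pm1,\dots,q_0^{n_s}\pm1],\qquad s\geqslant1,$$
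where $\sum2n_i=n-1$ if $j=0$, and $p^{j-1}+1+\sum2n_i=n-1$ otherwise. The only addition is the order $2p^t$, which occurs when $n=p^{t-1}+2$.

Suppose that $n=p^{t-1}+2$ and $Q\equiv3\pmod4$. Let $p^a=(|\Psi_0|)_p$. Apply Lemma \ref{l:shin} to a generator of the subgroup of order $|\Theta_A|p^a$ of $\Psi_A$. This gives $2|\Theta_A|p^{t+a}\in\omega(A)$. On the other hand, $4|\Theta_A|p^{t+a}\notin\omega(A)$, because $4p^t\notin\omega(L)$. So $\omega(A)$ determines $|\Theta_A|$, and $B=A$.

In the remaining case, we must show that $\omega(\sigma\theta L)\subseteq\omega(\sigma L)$ for all $\sigma\in\Psi_0$ and $1\neq\theta\in\Theta$. Let $|\sigma|=l$, $|\theta|=2k$, $x^l=Q$ and $|x|=q_0^k$. By Lemma \ref{l:shin}, the required inclusion is
$$2k\cdot\omega(Sp_{n-1}(q_0))\subseteq\omega(PSL_n(x))=\omega(PGL_n(x)).$$
Each number $2k(q_0^{n_i}\pm1)$ divides $x^{2n_i}-1$. So by Lemma \ref{l:spec}, only the order $2p^t$ with $n=p^{t-1}+2$ needs attention. In that case $Q\equiv1\pmod4$, which forces $k=1$ and $x\equiv1\pmod4$. Then $4p^t$ divides $p^t(x-1)\in\omega(PGL_n(x))$. This completes the proof.
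\end{proof}

For $A=P$, conditions (ii)--(iv) of Theorem \ref{t:criterion} all fail. The Corollary is now immediate from Theorems \ref{t:criterion} and \ref{t:list}.

\begin{thebibliography}{99}

\bibitem{BS}
Y.~Bugeaud and T.~N. Shorey, On the Diophantine equation $(x^m-1)/(x-1)=(y^n-1)/(y-1)$, \emph{Pacific J. Math.} \textbf{207} (2002), 61--75.

\bibitem{But08}
A.~A. Buturlakin, Spectra of finite linear and unitary groups, \emph{Algebra Logic} \textbf{47} (2008), 91--99.

\bibitem{But10}
A.~A. Buturlakin, Spectra of finite symplectic and orthogonal groups, \emph{Siberian Adv. Math.} \textbf{21} (2011), 176--210.

\bibitem{FG}
J.~Fulman and R.~Guralnick, Conjugacy class properties of the extension of $GL(n,q)$ generated by the inverse transpose involution, \emph{J. Algebra} \textbf{275} (2004), 356--396.

\bibitem{Gr}
M.~A. Grechkoseeva, On orders of elements of finite almost simple groups with linear or unitary socle, \emph{J. Group Theory} \textbf{20} (2017), 1191--1222. Numbering as in arXiv:1609.00518.

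\bibitem{Survey}
M.~A. Grechkoseeva, V.~D. Mazurov, W.~Shi, A.~V. Vasil'ev, and N.~Yang, Finite groups isospectral to simple groups, \emph{Commun. Math. Stat.} \textbf{11} (2023), 169--194.

\bibitem{GSV}
M.~A. Grechkoseeva, A.~M. Staroletov, and A.~V. Vasil'ev, The problem of recognition of finite simple groups by element orders is solved, arXiv:2608.01754.

\bibitem{GV}
M.~A. Grechkoseeva and A.~V. Vasil'ev, On recognition by spectrum for almost simple groups with abelian Sylow $2$-subgroups, arXiv:2612.09292.

\bibitem{GMPS}
S.~Guest, J.~Morris, C.~E. Praeger, and P.~Spiga, On the maximum orders of elements of finite almost simple groups and primitive permutation groups, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 7665--7694.

\bibitem{Hig}
G.~Higman, Finite groups in which every element has prime power order, \emph{J. London Math. Soc.} \textbf{32} (1957), 335--342.

\bibitem{Maz}
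V.~D. Mazurov, Characterizations of finite groups by sets of orders of their elements, \emph{Algebra and Logic} \textbf{36} (1997), 23--32.

\bibitem{Son}
J.~Sondow, Ramanujan primes and Bertrand's postulate, \emph{Amer. Math. Monthly} \textbf{116} (2009), 630--635.

\bibitem{Sup}
I.~D. Suprunenko, The invariance of the set of weights of irreducible representations of algebraic groups and Lie algebras of type $A_l$ with restricted weights under reduction modulo $p$, \emph{Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk} (1983), no.~2, 18--22.

\bibitem{Vas05}
A.~V. Vasil'ev, On connection between the structure of a finite group and the properties of its prime graph, \emph{Siberian Math. J.} \textbf{46} (2005), 396--404.

\bibitem{Vas15}
A.~V. Vasil'ev, On finite groups isospectral to simple classical groups, \emph{J. Algebra} \textbf{423} (2015), 318--374.

\bibitem{VV05}
A.~V. Vasil'ev and E.~P. Vdovin, An adjacency criterion for the prime graph of a finite simple group, \emph{Algebra Logic} \textbf{44} (2005), 381--406.

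\bibitem{VV11}
A.~V. Vasil'ev and E.~P. Vdovin, Cocliques of maximal size in the prime graph of a finite simple group, \emph{Algebra Logic} \textbf{50} (2011), 291--322.

\bibitem{Wall}
G.~E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Aust. Math. Soc.} \textbf{3} (1963), 1--62.

\bibitem{Zav}
A.~V. Zavarnitsine, Properties of element orders in covers for $L_n(q)$ and $U_n(q)$, \emph{Siberian Math. J.} \textbf{49} (2008), 246--256.

\bibitem{Zs}
K.~Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} \textbf{3} (1892), 265--284.

\end{thebibliography}
\end{document}
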